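\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\uR}{\underline{R}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\musrb}{\mu_{\mathrm{SRB}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dispersing billiards via taut chains and renewal]{Thermodynamic formalism for dispersing billiards\\ via taut chains and renewal}
\author{Claude}
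\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a finite horizon Sinai billiard map on the two-torus. Baladi and Demers proved that, for $t$ in an interval $(0,t_*)$ with $t_*>1$, the potential $-t\log J^uT$ has exactly one equilibrium state, which is $T$-adapted, fully supported and exponentially mixing. We give a short proof of their theorem on the whole interval. Shortest broken lines through the scatterers show that an itinerary can be certified by looking at finite windows. A counting estimate shows that large windows are rarely needed. The equilibrium state then comes from the Perron--Frobenius eigenvector of a finite matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Main Result}

\subsection{Set-up}

A Sinai billiard table $Q$ is obtained by removing from $\mathbb T^2$ finitely many disjoint closed convex domains, with $C^3$ boundaries of curvature $0<\cK_{\min}\le\cK\le\cK_{\max}$. We unfold the table to the plane and call each lift of one of these domains a \emph{scatterer}. The horizon is assumed finite: every straight line meets the interior of a scatterer.

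The collision map $T$ acts on $M=\partial Q\times[-\frac\pi2,\frac\pi2]$, with the usual coordinates $(r,\vf)$ and distance $d$. The flight time satisfies $0<\tau_{\min}\le\tau\le\tau_{\max}<\infty$, and $\tau_{\min}$ is also the least distance between two scatterers. Put
\[
\Lambda=1+2\tau_{\min}\cK_{\min}\,,\qquad \cS_0=\{|\vf|=\tfrac\pi2\}\,,\qquad \cS_{\pm1}=\cS_0\cup T^{\mp1}\cS_0\,,\qquad M'=M\setminus\bigcup_{n\in\bZ}T^n\cS_0\,.
\]
The unstable direction $E^u$ and the unstable Jacobian $J^uT$ are defined on $M'$. Stable and unstable curves have slopes $d\vf/dr$ in fixed compact intervals of negative and of positive numbers, respectively. We use three classical facts from \cite{CM}.

\begin{itemize}
\item[(B1)] (Mirror equation, \cite[Chapters 3--4]{CM}.) Let $\cB(x)\in[0,1/\tau_{\min}]$ be the curvature of the unstable wave front just before the collision $x\in M'$. Then $E^u$ has slope $\cK+\cB\cos\vf$, and $DT$ multiplies $\cos\vf\,|dr|$ along $E^u$ by
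\begin{equation}\label{eq:J}
J=1+\tau\Bigl(\cB+\frac{2\cK}{\cos\vf}\Bigr)\ge\Lambda\,,\qquad\text{while}\qquad \cB\circ T=\frac{1-1/J}{\tau}\,.
\end{equation}
\item[(B2)] (\cite{Si}, \cite[Chapter 6]{CM}.) The probability measure $\musrb$ proportional to $\cos\vf\,dr\,d\vf$ is invariant and mixing, and $\musrb(M')=1$.
\item[(B3)] (Sinai's fundamental theorem, \cite[\S5.13]{CM}.) Given $x\in M'$ and $A>0$, there is a neighbourhood of $x$ with the following property. On every straight unstable segment $U$ in it, at least half of the points, in length, have a stable manifold extending a distance $A|U|$ on both sides of $U$. The same holds with stable and unstable exchanged.
\end{itemize}

\subsection{Potentials and Pressure. Theorem~\ref{thm:main}. The Three Steps}

For $t>0$ and a $T$-invariant Borel probability measure $\nu$, set
\[
P_\nu(t)=h_\nu(T)-t\int\log J^uT\,d\nu\,,\qquad P(t)=\sup_\nu P_\nu(t)\,,\qquad P(0)=\sup_\nu h_\nu(T)\,,
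\]
with the convention that $P_\nu(t)=-\infty$ if $\nu(M')<1$. An \emph{equilibrium state} for $-t\log J^uT$ is a measure with $P_\nu(t)=P(t)$. We say that $\nu$ is \emph{$T$-adapted} if $\int|\log d(x,\cS_{\pm1})|\,d\nu<\infty$.

At $t=0$, Baladi and Demers \cite{BD1} found a unique measure of maximal entropy under a sparse recurrence condition, recalled in \S\ref{sec:zero}. Lima, Obata and Poletti \cite{LOP} showed that there is always at most one adapted such measure. Climenhaga and Day \cite{CD} then obtained existence and uniqueness for every table.

At $t=1$, Pesin's formula gives $P_{\musrb}(1)=0$, and Young \cite{Y} proved that $\musrb$ mixes exponentially. For $t$ near $1$, Chen, Wang and Zhang \cite{CWZ} constructed equilibrium states that are unique among measures lifting to a Young tower.

The range treated by Baladi and Demers in \cite{BD2} is $(0,t_*)$, where
\[
t_*=\sup\{t>0:\Lambda^{-t}<e^{P(t)}\}>1\,.
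\]
Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{BD2}.

\begin{theorem}[Baladi--Demers]\label{thm:main}
Let $0<t<t_*$. There is exactly one equilibrium state $\mu_t$ for $-t\log J^uT$. It is mixing, nonatomic, positive on nonempty open sets and $T$-adapted, and its correlations decay exponentially for H\"older observables. Under the sparse recurrence condition, $P(t)\to P(0)$ as $t\downarrow0$.
\end{theorem}

The proof in \cite{BD2}, surveyed in \cite{DL}, is the only one we know of for this range. It establishes a spectral gap on anisotropic Banach spaces adapted to $t$. This requires homogeneity strips depending on $t$, exact exponential growth of weighted sums, and an iterated bootstrap for $t>1$. None of these appears here. The argument is the same for every $t$ and has three steps.

\begin{itemize}
\item Any sequence of scatterers carries a locally shortest broken line, which may pass through scatterers. Where the sequence agrees with the itinerary of a true orbit, the line is exponentially close to that orbit (Lemma~\ref{lem:shadow}). So a sequence is a true itinerary once each site is the centre of a word that keeps away from tangencies (Corollary~\ref{cor:local}).
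\item The past of a nearly tangent orbit almost determines a stretch of its future. On that stretch the total weight grows at a rate close to $\Lambda^{-t}$, which is less than $e^{P(t)}$. Nearly tangent words therefore have exponentially small weight (Proposition~\ref{prop:key}). This is the only use of $t<t_*$.
\item We expand the weight of each collision in terms depending on finite windows. The sites not covered by a large window cut the itinerary into blocks. The blocks are the edges of a graph with finitely many vertices, and $\mu_t$ is the law of a random walk on this graph.
\end{itemize}

Several ingredients are borrowed. Constructing billiard orbits by minimising length is classical, see \cite{Mo,BMS}. The form $\Phi_j$ of Lemma~\ref{lem:shadow} is a finite difference version of the monotone form $\langle\delta q,\delta v\rangle$, see \cite{LW}. Lemma~\ref{lem:onestep} adapts Chernov's one-step expansion \cite[Lemma 5.56]{CM}, which is used with exponent $t$ in \cite{BD2}. The expansion in windows is Kalikow's \cite{Ka}, and regeneration of this kind appears in \cite{La,CFF}. That a pressure gap should give exponential return times is the principle of \cite{Cl,BCS}. Homoclinic connections are used for billiards in \cite{LOP}. Uniqueness follows from a tangent functional argument, as in \cite{BD2}. What we add is the local certification of billiard itineraries, and the observation that a single expansion then handles both the singularities and the potential.

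No result of \cite{BD2} is used. The last sentence of Theorem~\ref{thm:main} is deduced in a few lines from \cite{BD1}, just as in \cite{BD2}, and we claim no simplification of that step. The further results of \cite{BD2} on transfer operators and on analyticity of $P(t)$ are not treated.

Sections~\ref{sec:chains}, \ref{sec:growth} and \ref{sec:renewal} carry out the three steps, and Section~\ref{sec:final} derives the theorem. Until \S\ref{sec:zero} we fix $t\in(0,t_*)$. The letters $C$ and $c$ denote positive constants that depend on the table and on $t$ and may change from line to line.

\section{Taut Chains. Topological Formulation $P_*(t)$ for $P(t)$}\label{sec:chains}

\subsection{Itineraries. Shadowing. Safe Words}

Unfold the orbit of $x\in M'$. The collision $T^jx$ takes place at a point $q_j$ of a scatterer $O_j$, with outward unit normal $\bn_j$, angle $\vf_j$, outgoing unit velocity $v_j$ and flight time $\tau_j$. Thus
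\[
q_{j+1}-q_j=\tau_jv_j\,,\qquad v_j-v_{j-1}=2\cos\vf_j\,\bn_j\,.
\]
For two points on the same scatterer, $d(x,x')$ is comparable to $|q_0-q_0'|+|v_0-v_0'|$.

The \emph{letter} $\omega_j(x)$ is the pair $(O_j,O_{j+1})$ modulo integer translations. Letters form a finite alphabet $\cA$. Intervals of indices are always intervals of integers. A word $w\in\cA^I$ has the cylinder $[w]=\{x\in M':\omega_I(x)=w\}$, and it is \emph{admissible} if $[w]\neq\emptyset$. We write $[x]_k$ for the cylinder of $\omega_{[-k,k]}(x)$.

A scatterer $O$ lies in the disc of radius $1/\cK_{\min}$ tangent to it at any $q\in\partial O$. Hence
\begin{equation}\label{eq:convex}
\langle q-q',\bn(q)\rangle\ge\tfrac12\cK_{\min}|q-q'|^2\,,\qquad\forall q'\in O\,.
\end{equation}
There is also $n_0$ such that any $n_0$ consecutive collisions include a \emph{steep} one, meaning that $\cos\vf_j\ge n_0^{-2}$. Otherwise there would be arbitrarily long trajectories with arbitrarily small total turning. After translation they would accumulate on a line missing the interiors of all scatterers.

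Let $(O_j)_{a\le j\le b}$ be scatterers, with $O_j\ne O_{j+1}$. A \emph{chain} through them is a sequence $q_j'\in O_j$, and we write $q'_{j+1}-q'_j=\tau'_jv'_j$ with $|v_j'|=1$. The chain is \emph{taut} if
\begin{equation}\label{eq:taut}
\langle v_j'-v_{j-1}',\,q_j'-q\rangle\ge0\,,\qquad\forall q\in O_j\,,\quad a<j<b\,.
\end{equation}
This is the first order condition for minimising length, so shortest chains are taut. Billiard orbits are taut too. Conversely, if a taut chain has $v_j'\ne v_{j-1}'$, then $v_j'-v_{j-1}'$ is an outward normal to $O_j$ at $q_j'$, so the chain makes a nongrazing specular reflection there.

To compare the orbit of $x$ with a chain, put
\[
\xi_j=q_j-q_j'\,,\qquad u_j=v_j-v_j'\,,\qquad \Phi_j=\langle\xi_j,u_{j-1}\rangle\,,\qquad e_j=|u_j|^2+\cos\vf_j\,|\xi_j|^2\,.
\]

\begin{lemma}[Shadowing]\label{lem:shadow}
There is $\lambda\in(0,1)$ such that, for every $x\in M'$ and every taut chain through its scatterers $O_a,\dots,O_b$,
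\[
\Phi_j\ge-C\lambda^{j-a}\qquad\text{and}\qquad|\xi_j|\le C\lambda^{\min(j-a,\,b-j)}\,,\qquad a<j\le b\,.
\]
\end{lemma}

\begin{proof}
For $a<j<b$ we have $\Phi_{j+1}-\Phi_j=\langle\tau_jv_j-\tau_j'v_j',u_j\rangle+\langle\xi_j,u_j-u_{j-1}\rangle$. The first term equals $\frac12(\tau_j+\tau_j')|u_j|^2$. The second is at least $\cK_{\min}\cos\vf_j|\xi_j|^2$, by \eqref{eq:convex} and \eqref{eq:taut}. Therefore
\begin{equation}\label{eq:mono}
\Phi_{j+1}-\Phi_j\ge c\,e_j\,.
\end{equation}
So $\Phi_j$ is nondecreasing, and it is uniformly bounded. At a steep collision,
\[
\Phi_{j+1}-\Phi_{j-1}\ge c\,(|\xi_j|^2+|u_{j-1}|^2)\ge c\,|\Phi_j|\,.
\]
Thus $\Phi_{j+1}\ge(1+c)\Phi_{j-1}$ if $\Phi_{j-1}\ge0$, and $|\Phi_{j-1}|\ge(1+c)|\Phi_{j+1}|$ if $\Phi_{j+1}\le0$. Positive values therefore grow exponentially forwards, and negative values backwards. Boundedness gives $-C\lambda^{j-a}\le\Phi_j\le C\lambda^{b-j}$ for some $\lambda<1$, and \eqref{eq:mono} gives $e_j\le C\lambda^{\min(j-a,b-j)}$.

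At a steep collision $|\xi_j|\le C\sqrt{e_j}$. At any collision, the identity
\begin{equation}\label{eq:flight}
\xi_{j+1}=\xi_j+(\tau_j-\tau_j')v_j+\tau_j'u_j
\end{equation}
bounds the component of $\xi_j$ orthogonal to $v_j$ by $|\xi_{j+1}|+C|u_j|$. With \eqref{eq:convex} this gives
\begin{equation}\label{eq:back}
c\,|\xi_j|^2\le\langle\xi_j,\bn_j\rangle\le\cos\vf_j\,|\xi_j|+|\xi_{j+1}|+C|u_j|\le C\sqrt{e_j}+|\xi_{j+1}|\,.
\end{equation}
Apply \eqref{eq:back} at most $n_0$ times, going back from the next steep collision, and replace $\lambda$ by $\lambda^{2^{-n_0}}$. For $j$ within $n_0$ of $b$ the claimed bound on $|\xi_j|$ is trivial.
\end{proof}

The \emph{margin} of $x\in M'$ measures how far its next flight is from a tangency:
\[
\Delta(x)=\min\Bigl\{\tfrac12|v_1-v_0|\,,\ \dist\Bigl([q_0,q_1],\bigcup_{O\ne O_0,O_1}O\Bigr)\Bigr\}>0\,.
\]
The first entry is $\cos\vf_1$. The same formula defines $\Delta(q')$ for a chain, and it is Lipschitz in $(q_0',q_1',q_2')$. By Lemma~\ref{lem:shadow},
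\begin{equation}\label{eq:osc}
\diam\,[x]_k\le C\lambda^k\,,\qquad|\Delta(q')-\Delta(x)|\le C\lambda^k\,,
\end{equation}
for every taut chain $q'$ through $O_{-k},\dots,O_{k+1}$. In particular, the itinerary determines the point, and $\Delta$ oscillates by at most $C\lambda^k$ on $[x]_k$.

We call the cylinder $[x]_k$, and its word, \emph{safe} if $\Delta\ge\lambda^{k/2}$ throughout $[x]_k$. If $[x]_k$ is safe then so is $[x]_{k+1}$. If it is not safe then $\Delta\le C\lambda^{k/2}$ on it. So, for each $x\in M'$, the cylinder $[x]_k$ is safe for all large $k$.

\begin{cor}[Local to Global]\label{cor:local}
There is $k_0$ with the following property. Let $\omega\in\cA^\bZ$, and suppose that for each $j$ the word $\omega_{[j-k,j+k]}$ is safe for some $k\ge k_0$. Then $\omega$ is the itinerary of a point of $M'$.
\end{cor}

\begin{proof}
The letters of $\omega$ fit together into a sequence of scatterers $(O_j)_{j\in\bZ}$. A diagonal limit of shortest chains through $O_{-n},\dots,O_n$ is a taut chain through all of them. By \eqref{eq:osc}, its margin at time $j$ is at least $\lambda^{k/2}-C\lambda^k$, which is positive if $k_0$ is large. So the chain makes a nongrazing reflection at every vertex, and no segment touches a third scatterer. It is a billiard orbit without tangencies.
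\end{proof}

\subsection{Proof that $P_*(t)\ge P(t)$. The Weight $g$}

For a function $f\ge0$ on $M'$ and a finite interval $I$, set
\[
\|f\|_I=\sum_{w\in\cA^I}\sup_{[w]}f\,,
\]
where empty cylinders contribute $0$ and $\|f\|_\emptyset=\sup f$. This quantity is subadditive in $f$, and $\|ff'\|_{I\cup I'}\le\|f\|_I\|f'\|_{I'}$ for adjacent intervals. Write $S_nf=\sum_{j=0}^{n-1}f\circ T^j$. By submultiplicativity,
\[
P_*(t):=\lim_{n\to\infty}\tfrac1n\log\bigl\|e^{-tS_n\log J\circ T}\bigr\|_{[0,n)}
\]
exists and equals the infimum of the sequence.

\begin{proposition}[Topological Pressure]\label{prop:top}
Let $\nu$ be invariant with $\nu(M')=1$. Then $\int\log J^uT\,d\nu=\int\log J\,d\nu$, and this is finite exactly when $\log\cos\vf\in L^1(\nu)$. For every measurable $f$ that is bounded above,
\begin{equation}\label{eq:varineq}
h_\nu(T)+\int f\,d\nu\le\tfrac1n\log\|e^{S_nf}\|_{[0,n)}\,,\qquad\forall n\ge1\,.
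\end{equation}
Moreover, $-t\log\Lambda<P(t)\le P_*(t)$.
\end{proposition}

\begin{proof}
By (B1), $\log J=-\log\cos\vf+O(1)$, and $\log J^uT=\log J+\chi-\chi\circ T$ with $\chi=\log\cos\vf+O(1)$. This gives the first claim. The partition by letters is generating, so $nh_\nu(T)\le-\sum_w\nu[w]\log\nu[w]$, the sum being over $w\in\cA^{[0,n)}$. Concavity of the logarithm now gives \eqref{eq:varineq}, and hence $P(t)\le P_*(t)$. Finally $J\ge\Lambda$, so $s\mapsto P(s)+s\log\Lambda$ is nonincreasing. It is therefore positive on $(0,t_*)$.
\end{proof}

We normalise the weight by setting
\[
g=e^{-P_*(t)}(J\circ T)^{-t}\,,\qquad G_I=\prod_{j\in I}g\circ T^j\,,\qquad Z_n=\|G_{[0,n)}\|_{[0,n)}\,.
\]
By Proposition~\ref{prop:top}, for invariant $\nu$ with $\nu(M')=1$,
\begin{equation}\label{eq:norm}
\sup g<1\,,\qquad 1\le Z_n=e^{o(n)}\,,\qquad h_\nu(T)+\int\log g\,d\nu=P_\nu(t)-P_*(t)\,.
\end{equation}

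\begin{lemma}[Regularity of $g$]\label{lem:g}
We have $c\,(\cos\vf_1)^t\le g(x)\le C(\cos\vf_1)^t$, and the oscillation of $g$ on $[x]_k$ is at most $Ce^{-ck}$.
\end{lemma}

\begin{proof}
In the formula
\[
\frac1J=\frac{\cos\vf}{(1+\tau\cB)\cos\vf+2\tau\cK}
\]
the denominator is bounded away from $0$ and $\infty$. This gives the first claim. It also shows, with \eqref{eq:J}, that $1/J$ and $\cB\circ T$ are Lipschitz functions of $(\cos\vf,\tau,\cK,\cB)$. The derivative of $\cB\circ T$ with respect to $\cB$ is $J^{-2}\le\Lambda^{-2}$.

Let $y\in[x]_k$. By Lemma~\ref{lem:shadow}, the values of $(\cos\vf,\tau,\cK)$ at $T^jx$ and $T^jy$ differ by at most $C\lambda^{k-|j|}$. So $\beta_j=|\cB(T^jx)-\cB(T^jy)|$ satisfies $\beta_{j+1}\le\Lambda^{-2}\beta_j+C\lambda^{k-|j|}$. Starting from $\beta_{-k}\le C$, we get $\beta_1\le Ce^{-ck}$. The same bound follows for the oscillation of $1/(J\circ T)$, and then for that of its $t$-th power.
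\end{proof}

\section{Growth Lemmas (Proposition~\ref{prop:key})}\label{sec:growth}

Approximate $g$ from below by functions of finitely many letters:
\[
g_k(x)=\inf_{[x]_k}g\quad\text{if $[x]_k$ is safe}\,,\qquad g_k(x)=0\quad\text{otherwise}\,.
\]
Then $g_k$ increases to $g$ on $M'$. By Lemma~\ref{lem:g}, $g_k(x)>0$ exactly when $[x]_k$ is safe. This section bounds the total weight of the error.

\begin{proposition}[Large Windows Are Rare]\label{prop:key}
There is $\eta>0$ such that
\[
D_k:=\bigl\|(g-g_k)\,G_{[-k,0)}\,G_{(0,k]}\bigr\|_{[-k,k]}\le Ce^{-13\eta k}\,,\qquad\forall k\ge1\,.
\]
\end{proposition}

The proof uses two lemmas. The first says that a small set has few futures. The second says that the nearly tangent orbits with a given past form boundedly many small sets.

\subsection{One-Step Expansion}

\begin{lemma}[Futures of a Small Set]\label{lem:onestep}
Fix $\theta\in(\sup g,1)$. There is $L\ge1$ such that
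\[
\|1_B\,G_{[0,m)}\|_{[0,m)}\le\theta^m+L^m(\diam B)^t\,,\qquad\forall B\subset M'\,,\quad\forall m\ge0\,.
\]
\end{lemma}

\begin{proof}
For $a\in\cA$ let $B_a=B\cap\{\omega_0=a\}$ and $s_a=\sup_{B_a}g$. We claim that
\begin{equation}\label{eq:two}
\sum_as_a\le\theta+C(\diam B)^t\,,\qquad\sum_as_a(\diam TB_a)^t\le C(\diam B)^t\,.
\end{equation}
The lemma follows by induction on $m$, with $L=2C\ge1$, since
\[
\|1_BG_{[0,m+1)}\|_{[0,m+1)}\le\sum_as_a\,\|1_{TB_a}G_{[0,m)}\|_{[0,m)}\,.
\]

For every $\ve>0$ there is $\delta>0$ such that two $\delta$-close points with $\cos\vf_1\ge\ve$ have the same letter $\omega_0$. Indeed, otherwise a limiting ray would make its first transversal collision with two different scatterers. So if $\diam B\le\delta$, then $s_a\le C\ve^t$ for all letters but one, and $\sum_as_a\le\theta$ once $\ve$ is small. If $\diam B>\delta$, the first inequality in \eqref{eq:two} is trivial.

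For the second, let $x,x'\in B_a$ and $\rho=d(x,x')$. By \eqref{eq:flight}, $\xi_1=sv_0+O(\rho)=sv_0'+O(\rho)$ with $s=\tau_0-\tau_0'$. Apply \eqref{eq:convex} at $q_1$ if $s\ge0$, and at $q_1'$ if $s<0$. In both cases
\[
c\,|\xi_1|^2+|s|\min(\cos\vf_1,\cos\vf_1')\le C\rho\,.
\]
The law of reflection gives $|\cos\vf_1-\cos\vf_1'|\le d(Tx,Tx')\le C(|\xi_1|+\rho)$. It follows that $\cos\vf_1\cdot d(Tx,Tx')\le C\rho$. Choosing $x$ with $\cos\vf_1$ nearly maximal on $B_a$, and using Lemma~\ref{lem:g}, we obtain $s_a(\diam TB_a)^t\le C(\diam B)^t$.
\end{proof}

\subsection{Nearly Tangent Orbits. Proof of Proposition~\ref{prop:key}}

\begin{lemma}[Transversality]\label{lem:trans}
We have $\musrb(\Delta\le\ve)\le C\ve$. If $w\in\cA^{[-k,0)}$ and $\ve\ge\lambda^k$, then $[w]\cap\{\Delta\le\ve\}$ is a union of at most $C$ sets of diameter at most $C\ve^{1/4}$.
\end{lemma}

\begin{proof}
We may assume $\ve<\tau_{\min}/2$. Suppose $\Delta(x)\le\ve$. Then there are a point $p=q_0+sv_0$, with $\tau_{\min}/2\le s\le\tau_{\max}$, and a point $\zeta$ on the boundary of a scatterer $O$, such that $|p-\zeta|\le C\ve$ and the tangent at $\zeta$ is parallel to $v_0$. Indeed, if $\cos\vf_1\le\ve$, take $p=q_1$ and $O=O_1$. Otherwise take for $p$ and $\zeta$ the closest points of the flight and of the scatterer that it nearly touches.

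Given $O_0$, there are boundedly many choices of $O$. The first claim follows, because $\cos\vf\,dr\,d\vf$ is the standard measure on oriented lines.

For the second claim, sort the points of $[w]\cap\{\Delta\le\ve\}$ into boundedly many classes. A class is specified by $O$, by the side on which $O$ is passed, and by a small arc of directions containing $v_0$. Let $x,x'$ be in one class. The arc of $\partial O$ from $\zeta$ to $\zeta'$ has length at most $C|u_0|$. Its unit tangents $v$ lie between $v_0$ and $v_0'$, so $|\langle v,u_0\rangle|\le C|u_0|^2$. Hence
\[
|p-p'|\le C\ve+C|u_0|\,,\qquad\langle p-p',u_0\rangle\le C\ve+C|u_0|^3\,.
\]
Lemma~\ref{lem:shadow} on $[-k,0]$ gives $\Phi_0\ge-C\ve$. The computations \eqref{eq:mono} and \eqref{eq:back} for $j=0$ remain valid with $p,p'$ in place of $q_1,q_1'$. The first yields
\[
c\,e_0\le\langle p-p',u_0\rangle-\Phi_0\le C\ve+C|u_0|^3\,.
\]
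If the arcs are small enough, the cubic term is absorbed by $e_0\ge|u_0|^2$, and $e_0\le C\ve$. The second then yields $|\xi_0|^2\le C\sqrt\ve$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
On safe cylinders, $g-g_k\le Ce^{-ck}$ by Lemma~\ref{lem:g}. They contribute at most $Ce^{-ck}Z_k^2$ to $D_k$.

On the other cylinders, $g-g_k=g$ and $\Delta\le\ve:=C\lambda^{k/2}$. Split $[-k,k]$ into $[-k,0)$, $[0,m)$ and $[m,k]$. By Lemmas~\ref{lem:trans} and~\ref{lem:onestep}, these cylinders contribute at most
\[
Z_k\cdot\max_{w\in\cA^{[-k,0)}}\bigl\|1_{[w]\cap\{\Delta\le\ve\}}G_{[0,m)}\bigr\|_{[0,m)}\cdot Z_{k+1-m}
\le C\,Z_kZ_{k+1-m}\bigl(\theta^m+L^m\lambda^{tk/8}\bigr)\,.
\]
Take $m=\lfloor\beta k\rfloor$, with $\beta\in(0,1)$ so small that $L^\beta\lambda^{t/8}<1$. Since $Z_n=e^{o(n)}$, both contributions decay exponentially.
\end{proof}

\section{The Renewal Graph. Constructing $\mu_t$}\label{sec:renewal}

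\subsection{Random Radii. Bridges and Tangled Intervals}

Fix a large integer $N\ge k_0$. Put $\gamma_N=g_N$ and $\gamma_k=g_k-g_{k-1}$ for $k>N$. Then $g=\sum_{k\ge N}\gamma_k$, where $\gamma_k\ge0$ depends only on $\omega_{[-k,k]}$ and vanishes unless this word is safe.

To expand products of these sums, we attach to each $x\in M'$ independent random radii $R_j\ge N$, $j\in\bZ$, with
\[
\bP_x(R_j=k)=\frac{\gamma_k}{g}(T^jx)\,,\qquad\text{so that}\qquad\bP_x(R_j>k)=\frac{g-g_k}{g}(T^jx)\quad(k\ge N)\,.
\]
A \emph{bridge} is an interval $[j-k,j+k]$ with $N\le k<R_j$. A finite interval $I$ is \emph{tangled} if the bridges contained in $I$ cover all but at most $2N$ of its sites. This event involves only the radii $R_j$ with $j\in I$. Set
\[
H_I(x)=G_I(x)\,\bP_x(I\text{ is tangled})\,.
\]

\begin{lemma}[Tangled Intervals Are Rare]\label{lem:tangled}
If $N$ is large enough, there is $C_N$ such that $\|H_I\|_I\le C_Ne^{-\eta|I|}$ for every finite interval $I$.
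\end{lemma}

\begin{proof}
Let $n=|I|$. If $I$ is tangled, Vitali's covering lemma gives disjoint bridges in $I$, of radii $k_1,\dots,k_m\ge N$, with $n\le2N+3\sum_i(2k_i+1)$. Let $\ell_0,\dots,\ell_m\ge0$ be the lengths of the gaps that they leave in $I$.

Fix such a family of intervals. The event that they are all bridges contributes at most $\prod_iD_{k_i}\prod_iZ_{\ell_i}$ to $\|H_I\|_I$, by independence and submultiplicativity. Since $\sum_i\ell_i\le n$, we have
\[
e^{\eta n}\le e^{2\eta n}\prod_ie^{-\eta\ell_i}\le e^{4\eta N}\prod_ie^{6\eta(2k_i+1)}\prod_ie^{-\eta\ell_i}\,.
\]
Summing over all families gives
\[
e^{\eta n}\|H_I\|_I\le e^{4\eta N}\sum_{m\ge0}\Bigl(\sum_{\ell\ge0}Z_\ell e^{-\eta\ell}\Bigr)^{m+1}\Bigl(\sum_{k\ge N}D_ke^{6\eta(2k+1)}\Bigr)^m\,.
\]
The sum over $\ell$ is finite by \eqref{eq:norm}. The sum over $k$ tends to $0$ as $N\to\infty$, by Proposition~\ref{prop:key}. So the series converges for large $N$.
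\end{proof}

From now on, constants may also depend on $N$.

\subsection{The Graph $\Gamma$. Paths and Cuts}

For $n\ge1$, let $\cE_n$ be the event that the bridges centred in $[0,n)$ have union exactly $(0,n)$. (For $n=1$ this says that $R_0=N$.) On $\cE_n$, each $j\in[0,n)$ has $R_j=N$ or $[j-R_j,j+R_j]\subset[0,n]$. Therefore
\[
W(w):=G_{[0,n)}(x)\,\bP_x(\cE_n)=\sum_{(k_j)\in\cE_n}\ \prod_{j=0}^{n-1}\gamma_{k_j}(T^jx)
\]
depends only on the word $w=\omega_{[-N,n+N]}(x)$.

The vertices of the graph $\Gamma$ are the admissible words of $2N+1$ letters. Each $w$ as above with $W(w)>0$ is an edge, of \emph{length} $|w|=n$ and \emph{weight} $W(w)$. It leads from the first $2N+1$ letters of $w$ to the last $2N+1$. On $\cE_n$ the interval $[0,n)$ is tangled, so Lemma~\ref{lem:tangled} gives
\begin{equation}\label{eq:tail}
\sum_{|w|=n}W(w)\le Ce^{-\eta n}\,.
\end{equation}

Along a path, lengths add and weights multiply. A path \emph{spells} the word obtained by overlapping its edges along their common vertices. Let $\Pi_{[i,i')}(x)$ be the total weight of the paths that spell $\omega_{[i-N,i'+N]}(x)$, with $\Pi_\emptyset=1$. Then
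\begin{equation}\label{eq:Pi}
\Pi_{[i,i')}(x)=G_{[i,i')}(x)\;\bP_x\bigl(\text{every bridge centred in $[i,i')$ lies in $(i,i')$}\bigr)\le G_{[i,i')}(x)\,.
\end{equation}
To see this, partition the event according to the set of sites that these bridges leave uncovered. Each part is an intersection of independent translates of events $\cE_n$, one for each edge of a path.

\begin{lemma}[Decomposition]\label{lem:decomp}
For all $n\ge1$,
\[
G_{[0,n)}\le H_{[0,n)}+\sum_{0\le i\le i'<n}H_{[0,i)}\,\Pi_{[i,i')}\,H_{[i',n)}\,.
\]
\end{lemma}

\begin{proof}
Suppose that $I=[0,n)$ is not tangled. Then some site of $[N,n-N)$ lies in no bridge contained in $I$. Let $i$ and $i'$ be the first and last such sites. Bridges contained in $I$ avoid $i$ and $i'$, so $[0,i)$ and $[i',n)$ are tangled.

Suppose that a bridge centred at $j\in[i,i')$ did not lie in $(i,i')$. Its radius would be at least $k=\max\{N,\min(j-i,i'-j)\}$. Then $[j-k,j+k]$ would be a bridge contained in $I$ and containing $i$ or $i'$, which is impossible. So the event in \eqref{eq:Pi} holds.

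These three events involve disjoint sets of radii, so they are independent. Take probabilities and multiply by $G_I$.
\end{proof}

The smallest value that $R_j$ takes with positive probability is
\[
\uR_j(x)=\min\{k\ge N:[T^jx]_k\text{ is safe}\}\,.
\]
A \emph{cut} of $x$ is a site lying in no bridge for the radii $\uR_j(x)$. The \emph{vertex of $x$ at time $i$} is $\omega_{[i-N,i+N]}(x)$.

\begin{lemma}[Paths and Orbits]\label{lem:paths}
\textup{(a)} If $i<i'$ are cuts of $x\in M'$, then a path of length $i'-i$ joins the vertices of $x$ at times $i$ and $i'$.

\textup{(b)} Every bi-infinite path spells the itinerary of a point $x\in M'$, and the times at which the path visits a vertex are cuts of $x$.
\end{lemma}

\begin{proof}
(a) The radii $\uR_j(x)$, $j\in[i,i')$, realise the event in \eqref{eq:Pi} and have positive probability.

(b) On each edge choose radii $k_j$ that give a positive term of its weight. Then each site $j$ is the centre of a safe word of radius $k_j$, so Corollary~\ref{cor:local} provides $x$. The bridges for $(k_j)$ avoid the vertex times, and $\uR_j(x)\le k_j$.
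\end{proof}

\subsection{Irreducibility of $\Gamma$}

This is the only place where (B2) and (B3) are needed.

\begin{proposition}[Irreducibility]\label{prop:irred}
For large $N$, the vertices lying on closed paths form a single strongly connected component $V$. The lengths of closed paths have greatest common divisor $1$. Moreover, $\musrb(\bigcup_{a\in V}[a])\to1$ as $N\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trans}, $\musrb\{x:[x]_k\text{ is not safe}\}\le C\lambda^{k/2}$, with $C$ independent of $N$. The set $Y$ of points having a cut at $0$ is defined by the conditions $\uR_j\le\max(N,|j|)$, $j\in\bZ$. Hence $\musrb(Y)\to1$ as $N\to\infty$. By Borel--Cantelli, almost every $y$ has $\uR_j(y)\le|j|/2$ for all large $|j|$.

Let $V_0$ be the set of vertices $a$ with $\musrb(Y\cap[a])>0$. By mixing and Lemma~\ref{lem:paths}(a), any two vertices of $V_0$ are joined by paths of all large lengths. It remains to join any vertex $a$ on a closed path to $V_0$, in both directions.

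Repeating the closed path gives, by Lemma~\ref{lem:paths}(b), a periodic point $x\in M'\cap[a]$ with a cut at $0$. Let $W^u$ be its local unstable manifold. Foliate a parallelogram of small size $\ell$, centred at $x$, by parallel unstable segments of length $\ell$. For a large constant $A$, every stable curve extending a distance $A\ell$ on both sides of a point of the parallelogram crosses $W^u$. By (B3) and Fubini's theorem, the points $y$ whose stable manifold crosses $W^u$ form a set of positive $\musrb$-measure.

Choose such a $y\in M'$ that satisfies $\uR_j(y)\le j/2$ for large $j$ and has arbitrarily large cuts with vertex in $V_0$. This is possible by ergodicity. The crossing point $z$ lies in $M'$. It has the letters of $x$ at times $j<0$ and those of $y$ at times $j\ge0$.

The value of $\uR_j$ is determined by the letters within distance $\uR_j$ of $j$. So $\uR_j(z)=\uR_j(y)\le j/2$ for large positive $j$, while $\uR_j(z)=\uR_j(x)$ is bounded for large negative $j$. It follows that all sufficiently negative cuts of $x$, and all sufficiently positive cuts of $y$, are cuts of $z$ with the same vertices. Lemma~\ref{lem:paths}(a) gives a path from $a$ to $V_0$. Exchanging stable and unstable gives a path back.
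\end{proof}

\subsection{The Perron Eigenvalue. Constructing $\mu_t$}\label{sec:construct}

With uniqueness in mind, let $\psi$ be any function of $\omega_{[-N,N]}$ with $|\psi|\le1$. For $|p|+|s|<\eta/2$, define a finite matrix, indexed by the vertices of $\Gamma$, by
\[
F(p,s)_{ab}=\sum_{w:\,a\to b}W(w)\,e^{s\,S_{|w|}\psi(w)-p|w|}\,.
\]
Its entries are analytic in $(p,s)$, by \eqref{eq:tail}. Let $\varrho(p,s)$ be its spectral radius. By Proposition~\ref{prop:irred}, this is the Perron eigenvalue of the irreducible block indexed by $V$. It is simple, hence analytic.

\begin{proposition}[Perron Eigenvalue]\label{prop:perron}
We have $\varrho(0,0)=1$. There is a differentiable function $p(s)$, defined near $0$, such that $p(0)=0$ and
\[
\limsup_{n\to\infty}\tfrac1n\log\bigl\|e^{sS_n\psi}G_{[0,n)}\bigr\|_{[0,n)}\le p(s)\,.
\]
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:decomp} and~\ref{lem:tangled} give
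\begin{equation}\label{eq:series}
\sum_{n\ge1}e^{-pn}\bigl\|e^{sS_n\psi}G_{[0,n)}\bigr\|_{[0,n)}\le C\sum_{m\ge0}\sum_{a,b}\bigl(F(p,s)^m\bigr)_{ab}\,.
\end{equation}
For $p=s=0$ the left side diverges, since $Z_n\ge1$. Hence $\varrho(0,0)\ge1$.

Closed paths spell admissible words, by Lemma~\ref{lem:paths}(b). So \eqref{eq:Pi} bounds the total weight of the closed paths of length $n$ by $CZ_n=e^{o(n)}$. For $p>0$ it follows that $\sum_m\operatorname{tr}F(p,0)^m<\infty$, and so $\varrho(p,0)\le1$. By continuity, $\varrho(0,0)=1$.

All edges have length at least $1$, so $\partial_p\varrho\le-\varrho<0$. The implicit function theorem gives $p(s)$ with $p(0)=0$ and $\varrho(p(s),s)=1$. For $p>p(s)$ we have $\varrho(p,s)<1$, so \eqref{eq:series} converges.
\end{proof}

Let $(h_a)_{a\in V}$ be a positive right eigenvector of the block of $F(0,0)$ indexed by $V$, with eigenvalue $1$. Consider the following walk. From $a\in V$ it chooses an edge $w:a\to b$, with $b\in V$, with probability $W(w)h_b/h_a$. It then takes $|w|$ units of time to traverse this edge.

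The walk is a Markov chain $(X_j)$ on a countable set, whose states are the vertices in $V$ and the pairs $(w,i)$ with $0<i<|w|$. It is irreducible and aperiodic, by Proposition~\ref{prop:irred}. The return time to the finite set $V$ has an exponential moment from each point of $V$, by \eqref{eq:tail}. A chain with these properties has a stationary law $\pi$, and from any fixed state its law at time $n$ converges to $\pi$ exponentially fast in total variation \cite[Theorem 15.0.1]{MT}.

Let $\bP$ be the law of the stationary chain indexed by $\bZ$. Since $\pi(w,i)\le CW(w)$, \eqref{eq:tail} gives
\begin{equation}\label{eq:wait}
\bP(X_j\notin V\text{ for all }0\le j\le k)\le Ce^{-ck}\,.
\end{equation}
By Lemma~\ref{lem:paths}(b), the walk spells the itinerary of a random point $x\in M'$. \emph{We define $\mu_t$ to be the law of $x$.} It is $T$-invariant, and $\omega_j(x)$ is a function of $X_j$. We shall see in \S\ref{sec:unique} that $\mu_t$ does not depend on $N$.

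\section{Properties of $\mu_t$ (Proof of Theorem~\ref{thm:main})}\label{sec:final}

\subsection{Exponential Mixing}

Let $p_n(X_0,\cdot)$ be the conditional law of $X_n$ given $X_0$. By \eqref{eq:wait}, the walk reaches $V$ before time $n/2$, except with exponentially small probability. So the expected total variation distance between $p_n(X_0,\cdot)$ and $\pi$ is at most $Ce^{-cn}$. By the Markov property, a bounded function $f$ of $(\omega_j)_{j\le0}$ and a bounded function $f'$ of $(\omega_j)_{j\ge n}$ have covariance at most $Ce^{-cn}|f|_\infty|f'|_\infty$ in absolute value.

Let $f_1,f_2$ be $\alpha$-H\"older on $M$, and let $k=\lfloor n/3\rfloor$. By \eqref{eq:osc}, each $f_i$ is uniformly within $C\lambda^{\alpha k}|f_i|_{C^\alpha}$ of a function of $\omega_{[-k,k]}$. Hence
\[
\Bigl|\int f_1\,(f_2\circ T^n)\,d\mu_t-\int f_1\,d\mu_t\int f_2\,d\mu_t\Bigr|\le C\bigl(\lambda^{\alpha n/3}+e^{-cn}\bigr)|f_1|_{C^\alpha}|f_2|_{C^\alpha}\,.
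\]
H\"older functions are dense in $L^2(\mu_t)$, so $\mu_t$ is mixing.

\subsection{$\mu_t$ is an Equilibrium State. Variational Principle}

Let $A_n$ be the event that $X_0$ and $X_n$ both lie in $V$. Then $\bP(A_n)\to\pi(V)^2>0$. The probability of following a given path from $a$ to $b$, starting at time $0$, is its weight times $\pi(a)h_b/h_a$. So \eqref{eq:Pi} gives
\[
\bP(A_n\text{ and }x\in[w])\le C\inf_{[w]}G_{[0,n)}\,,\qquad\text{for all admissible }w\in\cA^{[-N,n+N]}\,.
\]
Fix $\ve>0$, and let $B_n$ be the event that $G_{[0,n)}(x)\le e^{-\ve n}\mu_t[\omega_{[-N,n+N]}(x)]$. Summing over the cylinders that meet $B_n$, we get $\bP(A_n\cap B_n)\le Ce^{-\ve n}$. In particular, $\bP(B_n)$ does not tend to $1$.

The Birkhoff and Shannon--McMillan--Breiman theorems give, almost surely,
\[
\tfrac1n\log G_{[0,n)}(x)-\tfrac1n\log\mu_t[\omega_{[-N,n+N]}(x)]\longrightarrow\int\log g\,d\mu_t+h_{\mu_t}(T)\in[-\infty,\infty)\,.
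\]
This limit is therefore at least $-\ve$, for every $\ve>0$. By \eqref{eq:norm} and Proposition~\ref{prop:top},
\[
P_{\mu_t}(t)=P(t)=P_*(t)\,.
\]

\subsection{Uniqueness. Full Support}\label{sec:unique}

Let $\psi$ be the indicator function of a cylinder, and take $N$ large enough that $\psi$ depends only on $\omega_{[-N,N]}$. Let $\nu$ be any equilibrium state. Then $\nu(M')=1$ and $h_\nu(T)+\int\log g\,d\nu=0$. By \eqref{eq:varineq} with $f=\log g+s\psi$, and Proposition~\ref{prop:perron},
\[
s\int\psi\,d\nu\le p(s)\,,\qquad\text{for all small $s$ of either sign}\,.
\]
Hence $\int\psi\,d\nu=p'(0)$, a number that does not depend on $\nu$. Cylinders generate the Borel sets of $M'$, by \eqref{eq:osc}. So the equilibrium state is unique. In particular, every large $N$ yields the same measure $\mu_t$.

Let $U\subset M$ be open and nonempty, and take a ball whose closure lies in $U$. For large $N$, Proposition~\ref{prop:irred} gives $a\in V$ such that $[a]$ meets this ball, and then $[a]\subset U$ by \eqref{eq:osc}. So $\mu_t(U)\ge\pi(a)>0$. An ergodic measure with an atom lives on a periodic orbit, so $\mu_t$ has no atoms.

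\subsection{Neighbourhoods of Singularities. $\mu_t$ is $T$-adapted}

If $k\ge N$ and $\Delta(x)<\lambda^{k/2}$, then $\uR_0(x)>k$, so $x$ has no cut in $[-k,k]$. Lemma~\ref{lem:paths}(b) and \eqref{eq:wait} give $\mu_t(\Delta<\lambda^{k/2})\le Ce^{-ck}$. Thus $\log\Delta\in L^1(\mu_t)$. By invariance, it is now enough to check that
\begin{equation}\label{eq:dist}
d(x,\cS_{\pm1})\ge c\min_{-2\le j\le0}\Delta(T^jx)^2\,.
\end{equation}

First, $d(x,\cS_0)\ge\cos\vf_0\ge\Delta(T^{-1}x)$. Next, $O_1$ contains the disc of radius $1/\cK_{\max}$ tangent to it at $q_1$. Prolong the flight of $x$ beyond $q_1$ by a small multiple of $\Delta(x)$. It then reaches depth $c\Delta(x)^2$ inside $O_1$, while staying at distance at least $\Delta(x)/2$ from all scatterers other than $O_0$ and $O_1$. So, for a smaller $c$, every point within $c\Delta(x)^2$ of $x$ has its next collision on $O_1$, and that collision is not grazing. This proves \eqref{eq:dist} for $\cS_1$.

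For $\cS_{-1}$, apply the same argument to the reversed flight from $q_0$ to $q_{-1}$. Its margin is at least $\min\{\Delta(T^{-1}x),\Delta(T^{-2}x)\}$.

\subsection{Sparse Recurrence. Proof that $\lim_{t\downarrow0}P(t)=P(0)$}\label{sec:zero}

Let $h_*$ be the exponential growth rate of the number of components of $M\setminus\bigcup_{j=0}^nT^{-j}\cS_0$. The \emph{sparse recurrence condition} asks for $\bar\vf<\pi/2$, $\bar n\ge1$ and $s_0>0$ such that $h_*>s_0\log2$ and at most $s_0\bar n$ of any $\bar n$ consecutive collisions have $|\vf|>\bar\vf$. Under this condition, \cite[Theorems 2.4 and 2.6]{BD1} provide a $T$-adapted invariant measure $\mu_0$ with $h_{\mu_0}(T)=P(0)$.

Adaptedness implies $\mu_0(M')=1$ and $\log\cos\vf\in L^1(\mu_0)$. So $\int\log J^uT\,d\mu_0<\infty$, by Proposition~\ref{prop:top}. As in \cite{BD2}, we conclude from
\[
P(0)-t\int\log J^uT\,d\mu_0\le P(t)\le P(0)-t\log\Lambda
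\]
that $P(t)\to P(0)$ as $t\downarrow0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{CWZ}

\bibitem[BD1]{BD1} V. Baladi and M. F. Demers, \emph{On the measure of maximal entropy for finite horizon Sinai billiard maps}, J. Amer. Math. Soc. \textbf{33} (2020), 381--449.

\bibitem[BD2]{BD2} V. Baladi and M. F. Demers, \emph{Thermodynamic formalism for dispersing billiards}, J. Mod. Dyn. \textbf{18} (2022); arXiv:2009.10936.

\bibitem[BMS]{BMS} A. Blokh, M. Misiurewicz and N. Sim\'anyi, \emph{Rotation sets of billiards with one obstacle}, Comm. Math. Phys. \textbf{266} (2006), 239--265.

\bibitem[BCS]{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, arXiv:2501.07455.

\bibitem[CWZ]{CWZ} J. Chen, F. Wang and H.-K. Zhang, \emph{Markov partition and thermodynamic formalism for hyperbolic systems with singularities}, arXiv:1709.00527.

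\bibitem[CM]{CM} N. Chernov and R. Markarian, \emph{Chaotic Billiards}, Math. Surveys Monogr. \textbf{127}, Amer. Math. Soc., 2006.

\bibitem[Cl]{Cl} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. \textbf{364} (2018), 441--504.

\bibitem[CD]{CD} V. Climenhaga and J. Day, \emph{Every finite horizon Sinai billiard map has a unique measure of maximal entropy}, arXiv:2604.25881.

\bibitem[CFF]{CFF} F. Comets, R. Fern\'andez and P. A. Ferrari, \emph{Processes with long memory: regenerative construction and perfect simulation}, Ann. Appl. Probab. \textbf{12} (2002), 921--943.

\bibitem[DL]{DL} M. F. Demers and C. Liverani, \emph{Recent progress in the application of transfer operators to dispersing billiards}, arXiv:2606.10155.

\bibitem[Ka]{Ka} S. Kalikow, \emph{Random Markov processes and uniform martingales}, Israel J. Math. \textbf{71} (1990), 33--54.

\bibitem[La]{La} S. P. Lalley, \emph{Regenerative representation for one-dimensional Gibbs states}, Ann. Probab. \textbf{14} (1986), 1262--1271.

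\bibitem[LOP]{LOP} Y. Lima, D. Obata and M. Poletti, \emph{Measures of maximal entropy for non-uniformly hyperbolic maps}, arXiv:2405.04676.

\bibitem[LW]{LW} C. Liverani and M. P. Wojtkowski, \emph{Ergodicity in Hamiltonian systems}, Dynamics Reported (N.S.) \textbf{4} (1995), 130--202.

\bibitem[MT]{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem[Mo]{Mo} T. Morita, \emph{The symbolic representation of billiards without boundary condition}, Trans. Amer. Math. Soc. \textbf{325} (1991), 819--828.

\bibitem[Si]{Si} Ya. G. Sinai, \emph{Dynamical systems with elastic reflections. Ergodic properties of dispersing billiards}, Russian Math. Surveys \textbf{25} (1970), 137--189.

\bibitem[Y]{Y} L.-S. Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. \textbf{147} (1998), 585--650.

\end{thebibliography}

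\end{document}
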